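\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\BR}{BR}

\begin{document}

\title[A short proof of periodicity in the RPS game]
{A short proof of periodicity for the discrete time best-response dynamics of the Rock-Paper-Scissors game}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the discretized best-response dynamics of the Rock-Paper-Scissors game, a fixed fraction of a population switches to the current best response at each step. Gaiv\~ao and Peixe proved that the attractor consists of finitely many periodic orbits. We give a short, self-contained proof for all payoff parameters and all step sizes. It rests on one observation: once a run of equal best responses is no longer than the preceding run, the run lengths never increase again. The same computation identifies the periodic orbits and extends to orbits that meet ties.
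\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Rock-Paper-Scissors (RPS) game, Paper beats Rock, Scissors beats Paper, and Rock beats Scissors. Number Rock, Paper and Scissors as $1,2,3$. If a win is worth $a$ and a defeat costs $b$, the payoff matrix is
\begin{equation}\label{eq:A}
A=\begin{pmatrix}
0&-b&a\\
a&0&-b\\
-b&a&0
\end{pmatrix},\qquad a,b>0.
\end{equation}
The game is called \textit{favourable}, \textit{zero-sum} or \textit{unfavourable} according as $a>b$, $a=b$ or $a<b$.

A population whose members gradually adopt the best response to its current state $x$ obeys $x'\in\BR(x)-x$. This is the \textit{best-response dynamics}~\cite{Mat}, a continuous time relative of the fictitious play of G.~Brown~\cite{Bro} and J.~Robinson~\cite{Rob}. For the game~\eqref{eq:A}, A.~Gaunersdorfer and J.~Hofbauer~\cite{GH} showed that the Nash equilibrium attracts all solutions when $a\ge b$, and that an attracting cycle, the Shapley triangle, appears when $a<b$.

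If instead a fraction $\varepsilon\in(0,1)$ of the population revises its strategy all at once, we obtain the discretized dynamics
\begin{equation}\label{eq:disc}
x(t+\varepsilon)\in(1-\varepsilon)x(t)+\varepsilon\BR(x(t)).
\end{equation}
P.~Bednarik and J.~Hofbauer~\cite{BH}, working mainly with $a=b$, found an attracting annulus that contains more and more periodic orbits as $\varepsilon\to0$. J.~P.~Gaiv\~ao and T.~Peixe~\cite[Theorem~1.1]{GP} then proved the following theorem. As in their paper, a strategy is \textit{regular} if the best response is unique all along its orbit, and the attractor is formed from the limit points of regular orbits.

\begin{thm}\label{th:main}
For all $a,b>0$ and $\varepsilon\in(0,1)$, the attractor of the discretized best-response dynamics of the RPS game is finite and periodic. That is, there are only finitely many regular periodic orbits, and the $\omega$-limit set of every regular strategy is one of them.
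\end{thm}

Our purpose is to give a simpler proof. The only earlier proof we know is that of~\cite{GP}. The general theorems on piecewise contractions in~\cite{BD,GPi} hold for almost every member of certain larger families, and do not decide the question for a given $(a,b,\varepsilon)$.

Cut an orbit into \textit{runs}, the maximal time intervals on which the best response is constant, and let $k_0,k_1,\dots$ be their lengths. The difficulty is to show that this sequence is eventually constant. In~\cite{GP} this is done by comparing the lengths with a threshold $m=\min\{k\ge1:(1-\varepsilon)^k<a/b\}$. One lemma treats lengths below $m$, another treats lengths at least $m$, and a third prevents a return from the second regime to the first~\cite[Appendix~A]{GP}. Two of the three require the second iterate of a Poincar\'e map and the factorization of a cubic. We replace all three by the implication
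$$
k_n\le k_{n-1}\quad\Longrightarrow\quad k_{n+1}\le k_n .
$$
This is \cite[Proposition~4.3(2)]{GP} with the hypothesis involving $m$ removed, and it follows in three lines from two linear identities between payoff differences. The threshold, the polynomial estimates and the division into cases all disappear. The skew-product construction of~\cite[Section~3]{GP} is not needed either.

The plan of factoring out the cyclic symmetry and showing that the return times stabilize is due to Gaiv\~ao and Peixe. So is the use of the rotation by $2\pi/3$ to keep the limit away from ties, which appears here as the identity~\eqref{eq:convex}. Following payoff vectors from one run to the next is a standard method in the study of fictitious play; see~\cite{LPSW} for its use in RPS games.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:poincare} introduces the Poincar\'e map and proves the implication above, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:main}. The remainder is supplementary: Section~\ref{sec:bif} determines which periods occur, Section~\ref{sec:concl} mentions some open problems, and Appendix~\ref{sec:ties} treats strategies that are not regular.

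\section{Preliminaries}\label{sec:prelim}

\subsection{Best-Response dynamics}
Let $\Delta\subset\mathbb R^3$ be the simplex of probability vectors, with vertices $e_1,e_2,e_3$ indexed modulo $3$. For $x\in\Delta$, the set $\BR(x)$ is the convex hull of those $e_i$ for which the payoff $(Ax)_i$ is largest. Thus $e_i$ is the unique best response on the convex set
$$
D_i=\{x\in\Delta:(Ax)_i>(Ax)_j\text{ for }j\ne i\}.
$$
With $\lambda=1-\varepsilon$, the dynamics~\eqref{eq:disc} on these sets is the map
$$
T(x)=\lambda x+(1-\lambda)e_i,\qquad x\in D_i .
$$
A point is \textit{regular} if its whole orbit lies in $D_1\cup D_2\cup D_3$. For regular $x$, we write $\omega(x)$ for the set of limit points of this orbit. The \textit{attractor} is the closure of the union of these sets.

\subsection{Rock-Paper-Scissors game}
The cyclic shift $S(x_1,x_2,x_3)=(x_2,x_3,x_1)$ commutes with $A$ and sends $e_i$ to $e_{i-1}$. Hence it sends $D_i$ to $D_{i-1}$, commutes with $T$, and preserves regularity. It therefore suffices to describe a run in $D_1$.

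We measure the lead of action $1$ over its two rivals by the linear forms
$$
u(x)=(Ax)_1-(Ax)_3,\qquad v(x)=(Ax)_1-(Ax)_2 .
$$
Then $D_1=\{x\in\Delta:u(x)>0,\ v(x)>0\}$, and $AS=SA$ gives
\begin{equation}\label{eq:shift}
u(Sx)=-v(x),\qquad v(Sx)-u(Sx)=u(x).
\end{equation}
Define $G\colon\Delta\to\Delta$ by $G(x)=\lambda x+(1-\lambda)e_1$, so that $T=G$ on $D_1$. Since $G^jx=\lambda^jx+(1-\lambda^j)e_1$ and $Ae_1=(0,a,-b)$,
\begin{equation}\label{eq:run}
\begin{aligned}
u(G^jx)&=\lambda^ju(x)+(1-\lambda^j)b,\\
v(G^jx)&=\lambda^jv(x)-(1-\lambda^j)a.
\end{aligned}
\end{equation}

\section{Poincar\'e map}\label{sec:poincare}

Fix a positive integer $K$ with $\lambda^K(2a+b)<a$.

\begin{lem}\label{lem:exit}
The orbit of a regular point $x\in D_1$ first leaves $D_1$ at time
$$
k(x)=\min\{j\ge1:\lambda^jv(x)<(1-\lambda^j)a\}\le K,
$$
and at that time it enters $D_2$.
\end{lem}

\begin{proof}
All payoffs lie in $[-b,a]$, so $v(x)\le a+b$ and $j=K$ satisfies the inequality. By~\eqref{eq:run}, $u$ is positive at every point $G^jx$. Such a point lies in $D_1$ if $v>0$, lies in $D_2$ if $v<0$, and has two pure best responses if $v=0$. A regular orbit avoids the last case, so it follows $G$ until $v$ becomes negative. By~\eqref{eq:run} this happens at time $k(x)$.
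\end{proof}

The Poincar\'e map $P(x)=ST^{k(x)}x=SG^{k(x)}x$ thus sends regular points of $D_1$ to regular points of $D_1$. Given such a point $z_0$, put
$$
z_n=P^n(z_0),\quad k_n=k(z_n),\quad q_n=\lambda^{k_n},\quad u_n=u(z_n),\quad v_n=v(z_n).
$$
The $k_n$ are the run lengths of the $T$-orbit of $z_0$, and every $u_n$ is positive. Applying~\eqref{eq:shift} to $G^{k_n}z_n$ and using~\eqref{eq:run}, we get
\begin{align}
u_{n+1}+q_nv_n&=(1-q_n)a,\label{eq:a}\\
v_{n+1}-u_{n+1}&=q_nu_n+(1-q_n)b.\label{eq:b}
\end{align}

\begin{prop}\label{prop:mono}
Let $n\ge1$. If $k_n\le k_{n-1}$, then $k_{n+1}\le k_n$.
\end{prop}

\begin{proof}
Since $q_n\ge q_{n-1}$, identity~\eqref{eq:b} at index $n-1$ gives
\begin{equation}\label{eq:gap}
(1-q_n)b\le(1-q_{n-1})b\le v_n-u_n .
\end{equation}
Substituting this into~\eqref{eq:b} at index $n$,
$$
v_{n+1}\le u_{n+1}+q_nu_n+v_n-u_n\le u_{n+1}+v_n .
$$
Multiply by $q_n$, and use $q_nu_{n+1}<u_{n+1}$ and~\eqref{eq:a}:
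\begin{equation}\label{eq:key}
q_nv_{n+1}<u_{n+1}+q_nv_n=(1-q_n)a .
\end{equation}
So $j=k_n$ satisfies the inequality in Lemma~\ref{lem:exit} for $x=z_{n+1}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $x$ be regular, and let $z_0$ be the point among $x,Sx,S^2x$ that lies in $D_1$. The integers $k_n\in\{1,\dots,K\}$ cannot increase strictly forever. By Proposition~\ref{prop:mono} they are eventually non-increasing, so there are $N$ and $k\le K$ with $k_n=k$ for all $n\ge N$.

Put $q=\lambda^k$. For $n\ge N$, the point $z_{n+1}$ is the image of $z_n$ under the affine map $SG^k(z)=qSz+(1-q)e_3$, which fixes
$$
\xi_k=\frac{(q^2,q,1)}{1+q+q^2}\in\Delta .
$$
Hence $z_{N+j}-\xi_k=q^jS^jd$ for $j\ge0$, where $d=z_N-\xi_k$. The coordinates of $d$ sum to zero, so $d+Sd+S^2d=0$. Multiplying by $q^2$ and rearranging,
\begin{equation}\label{eq:convex}
\xi_k=\frac{q^2z_N+qz_{N+1}+z_{N+2}}{1+q+q^2}.
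\end{equation}
The points $z_N,z_{N+1},z_{N+2}$ belong to the convex set
$$
C_k=\{z\in\Delta:G^jz\in D_1\text{ for }0\le j<k\},
$$
and therefore so does $\xi_k$. It follows that $T^k\xi_k=G^k\xi_k=S^{-1}\xi_k$. By symmetry, the orbit of $\xi_k$ spends $k$ steps in each of $D_1,D_2,D_3$ and then returns to $S^{-3}\xi_k=\xi_k$. It is thus a regular periodic orbit of period $3k$, invariant under $S$. Call it $\Upsilon_k$.

The orbits of $z_N$ and $\xi_k$ have the same sequence of best responses, so $T^tz_N-T^t\xi_k=\lambda^td\to0$ and $\omega(z_N)=\Upsilon_k$. Up to a power of $S$, the point $z_N$ lies on the orbit of $x$. Hence $\omega(x)=\Upsilon_k$.

Since $k\le K$, at most $K$ orbits arise in this way. Every regular periodic orbit is among them, because it is the $\omega$-limit set of its own points.\qed

\section{Bifurcation of periodic orbits}\label{sec:bif}

Section~\ref{sec:proof} shows that the attractor is the union of the orbits $\Upsilon_k$ over those $k\ge1$ for which $\xi_k\in C_k$. We now make this condition explicit, recovering \cite[Lemma~6.3]{GP}. Let
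$$
\varphi(q)=\frac{(1-q)(a-bq)}{1+q+q^2}.
$$

\begin{prop}\label{prop:exist}
The map $T$ has a regular periodic orbit of period $3k$, necessarily $\Upsilon_k$, if and only if $0<\varphi(\lambda^k)<(1-\lambda)a$.
\end{prop}

\begin{proof}
We must decide when $u$ and $v$ are positive at $G^j\xi_k$ for all $0\le j<k$. From $u(x)=bx_1-(a+b)x_2+ax_3$ we get $u(\xi_k)=\varphi(\lambda^k)$. By~\eqref{eq:run}, the conditions on $u$ reduce to $\varphi(\lambda^k)>0$. Next, $G$ multiplies $a+v$ by $\lambda$, and $v(G^k\xi_k)=-u(\xi_k)$ by~\eqref{eq:shift}. Therefore
$$
a+v(G^j\xi_k)=\lambda^{j-k}\bigl(a-\varphi(\lambda^k)\bigr).
$$
This exceeds $a$ for all $0\le j<k$ exactly when $a-\varphi(\lambda^k)>\lambda a$.
\end{proof}

On $[0,\min\{1,a/b\}]$ the function $\varphi$ decreases strictly from $a$ to $0$, so it takes the value $(1-\lambda)a$ at a single point $r$ of this interval. On the rest of $[0,1]$ it is non-positive. The attractor thus consists of one orbit of period $3k$ for each integer $k\ge1$ with
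$$
r<\lambda^k<a/b .
$$
These integers are consecutive. The behaviour of their number as $\lambda\to1$ is studied in~\cite[Section~6]{GP}.

\section{Conclusion and open problems}\label{sec:concl}

Along a regular orbit the run lengths increase strictly for a finite, possibly empty, stretch and never increase afterwards. This one property accounts for the periodic attractor in the favourable, zero-sum and unfavourable games alike.

The proof compares consecutive runs, so it depends on the three actions having the same gain $a$ and the same loss $b$. It is natural to ask whether some comparison of $k_{n+3}$ with $k_n$ can take its place when gains and losses depend on the action. Our argument also does not address the conjecture of~\cite[Section~7]{GP} that, for any step size, almost every payoff matrix has a finite periodic attractor.

\appendix
\section{Orbits that meet ties}\label{sec:ties}

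Strategies that are not regular are left out in~\cite{GP}. A small addition to the proof covers them too, provided each tie is resolved in favour of a pure strategy. The choice may be arbitrary and may change with time.

\begin{prop}
Consider a solution of~\eqref{eq:disc}, with any initial point in $\Delta$, that uses a pure best response at every step. Then its run lengths are eventually equal to some $k\le K$, and it converges to the cycle
$$
\{S^iG^j\xi_k:0\le i<3,\ 0\le j<k\}.
$$
\end{prop}

\begin{proof}
Let $k_n$ be the length of the $n$th run of the chosen actions. Let $z_n$ be its first state, shifted by the power of $S$ that turns the action of the run into action $1$. Define $q_n,u_n,v_n$ as before; now we only know that $u_n\ge0$. By~\eqref{eq:run}, $k_n\le j$ whenever $\lambda^jv_n<(1-\lambda^j)a$, and in particular $k_n\le K$. Also $u(G^{k_n}z_n)>0$, so the next action is $2$ and $z_{n+1}=SG^{k_n}z_n$. Thus~\eqref{eq:a} and~\eqref{eq:b} still hold, and~\eqref{eq:key} still implies $k_{n+1}\le k_n$.

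The proof of Proposition~\ref{prop:mono} gives the strict inequality~\eqref{eq:key} in each of two cases:
\begin{enumerate}
\item $k_n<k_{n-1}$, since the first inequality in~\eqref{eq:gap} is then strict;
\item $k_n=k_{n-1}$ and $u_{n+1}>0$, exactly as before.
\end{enumerate}
If~\eqref{eq:key} holds at index $n-1$, one of these cases occurs. Indeed $k_n\le k_{n-1}$, and in case of equality~\eqref{eq:a} gives $u_{n+1}=(1-q_{n-1})a-q_{n-1}v_n>0$. So if $(k_n)$ ever decreases strictly, then~\eqref{eq:key} holds from there on and the sequence never increases again. Otherwise the sequence is non-decreasing. Being bounded, it is eventually equal to a constant $k$ in both cases. The $z_n$ then converge to the fixed point $\xi_k$ of the contraction $SG^k$, and the claim follows.
\end{proof}

\end{document}
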